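\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{On the fine growth of algebras, semigroups, and hereditary languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the growth functions of algebras, semigroups, and hereditary languages up to constant factors and rescalings of the argument by factors arbitrarily close to $1$. We also show that the optimal rescaling factor in the realization theorem of Bell and Zelmanov is $3$.
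\end{abstract}

\maketitle

\section{Introduction}

Fix a finite generating set of a semigroup, to which we adjoin an identity if necessary. The associated \emph{growth function} counts the elements that are products of at most $n$ generators. Likewise, an associative algebra generated by a finite-dimensional subspace $V\ni1$ has the growth function $\dim V^n$. A \emph{hereditary language} is a nonempty set of words over a finite alphabet that is closed under taking subwords (blocks of consecutive letters), and its growth function counts its words of length at most $n$.

Passing to initial monomials shows that the growth functions of algebras over any field are exactly those of hereditary languages \cite[\S2]{BZ}. They include those of semigroups, and each differs by at most $1$ from that of a monomial semigroup with zero. We therefore speak simply of growth functions. All of them are weakly increasing and \emph{submultiplicative}, that is, $F(m+n)\le F(m)F(n)$. For real $t\ge0$ we write $F(t)$ for $F(\lfloor t\rfloor)$.

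Growth functions are usually compared up to \emph{asymptotic equivalence}. One asks that $F(n)\le G(Cn)$ and $G(n)\le F(Cn)$ for some constant $C$, and many authors allow a constant factor in front as well \cite{KL,GMZ}. This identifies $2^n$ with $3^n$ and $\exp(\sqrt n)$ with its square. A language, or a graded algebra generated in degree one, has a canonical growth function, and one would like to know more about it. We call weakly increasing functions $F,G:\mathbb N\to[1,\infty)$ \emph{finely equivalent}, and write $F\approx G$, if for every $\eps>0$ there is a constant $C$ such that
$$F(n)\le C\,G((1+\eps)n)\qquad\text{and}\qquad G(n)\le C\,F((1+\eps)n)\qquad\text{for all }n.$$

The problem of describing growth functions has a long history. Bergman \cite{Berg} found the gap between linear and quadratic growth, and Borho and Kraft \cite{BK} realized $n^\alpha$ for all $\alpha\ge2$. Smoktunowicz and Bartholdi \cite{SB} realized every increasing submultiplicative function up to asymptotic equivalence and a polynomial factor. Bell and Zelmanov \cite{BZ} then solved the problem up to asymptotic equivalence. Put $F'(n)=F(n)-F(n-1)$ and $F'(0)=F(0)$, and call $F:\mathbb N\to\mathbb N$ \emph{admissible} if
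\begin{enumerate}[(i)]
\item $F'(n)\ge n+1$ for all $n$;
\item $F'(m)\le F'(n)^2$ whenever $1\le n\le m\le2n$.
\end{enumerate}
They proved that the growth functions are, up to asymptotic equivalence, the constant, linear, and admissible functions. For subexponential $F$, their construction gives a growth function $A$ with $A(n)\le F(n)\le A(2^{16}n)$ for large $n$.

Since then, Greenfeld \cite{Gre} has shown that submultiplicativity of $F$ cannot replace (ii), however fast $F$ grows subexponentially. Greenfeld, Moreira, and Zelmanov \cite{GMZ} proved an analogue of the Bell--Zelmanov theorem for infinite words. With Leemann \cite{GLMZ}, they realized $n^2F(n)$ by a simple algebra for every weakly increasing submultiplicative $F$. These results also concern asymptotic equivalence. Finer obstructions appear in the work of Mauduit and Moreira \cite{MM1,MM2}. They showed that the best entropy of an infinite word whose complexity is bounded by a submultiplicative function can be arbitrarily close to half the exponential growth rate of that function.

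We determine the growth functions up to fine equivalence. Say that $F$ satisfies the \emph{chain condition} if for every $\eps>0$ there is a constant $C$ with the following property. For every $n\ge1$ there are $r\ge1$, real points $0\le t_1\le\dots\le t_r\le n$, and real weights $u_1,\dots,u_r\ge1$ such that
\begin{align}
F(n)&\le C\,n\,u_1\cdots u_r,\tag{C1}\label{C1}\\
n\cdot\max(n,u_i)\,u_{i+1}\cdots u_j&\le C\,F(t_j-t_i+\eps n)\qquad(1\le i\le j\le r).\tag{C2}\label{C2}
\end{align}
This condition depends only on the fine equivalence class of $F$ (Lemma \ref{lem:inv}).

\begin{theorem}\label{thm:main}
Let $F:\mathbb N\to[1,\infty)$ be weakly increasing and submultiplicative. Then $F$ is finely equivalent to the growth function of an algebra, a semigroup, or a hereditary language if and only if $F\approx1$, or $F\approx n+1$, or $F$ satisfies the chain condition.
\end{theorem}

One may picture a long word being written from left to right, with $u_i$ choices made near position $t_i$. If $\max(n,u_i)$ were replaced by $u_i$, the chain condition would be a form of submultiplicativity for $F(n)/n$. The maximum expresses a further constraint: a word cannot be periodic at a place where a choice is made, so a subword containing that place has on the order of $n$ distinct translates.

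For rapidly growing functions the constant factors in the definition of fine equivalence play no role.

\begin{corollary}\label{cor:main}
Let $F:\mathbb N\to[1,\infty)$ be weakly increasing and submultiplicative.
\begin{enumerate}[\rm(a)]
\item Suppose that $F((1+\eps)n)/F(n)\to\infty$ for every $\eps>0$. Then there is a growth function $A$ with $F(n-o(n))\le A(n)\le F(n+o(n))$ for large $n$ if and only if $F$ satisfies the chain condition.
\item Such an $A$ exists whenever $F((1+\eps)n)\ge nF(n)$ for every $\eps>0$ and all large $n$.
\item The function $(n+1)^2F(n)$ is always finely equivalent to a growth function.
\end{enumerate}
\end{corollary}

The chain condition can fail even if $F$ is admissible and both $F$ and $F'$ are submultiplicative (Proposition \ref{prop:ex}). Some rescaling in the Bell--Zelmanov theorem is therefore unavoidable, and our second theorem determines how much.

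\begin{theorem}\label{thm:three}
For every admissible $F$ there is a hereditary language whose growth function $A$ satisfies
$$A(n)\le F(n)\le A(3n+o(n))\qquad\text{for all large }n.$$
The constant $3$ is optimal. Indeed, there is an admissible $F$ such that if a growth function $A$ satisfies $A(n)\le CF(\lambda n)$ and $F(n)\le CA(\mu n)$ for all large $n$, where $C,\lambda,\mu>0$, then $\lambda\mu\ge3$.
\end{theorem}

The hypothesis in Corollary \ref{cor:main}(a) cannot simply be omitted. The function $n^2/10+10n+10$ is submultiplicative and satisfies the chain condition, whereas every superlinear growth function is at least $n^2/2$. We do not obtain a characterization of all growth functions that is free of constant factors.

The paper is organized as follows. In \S2 we prove that the chain condition is necessary and deduce the optimality of the constant $3$. In \S3 we introduce a weight on words that serves to count them. In \S4 we construct the languages needed for Theorem \ref{thm:main}. In \S5, which does not use \S4 or the Bell--Zelmanov theorem, we complete the proof of Theorem \ref{thm:three}.

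\section{A further constraint on growth functions}

We use Bergman's gap theorem in the following form \cite[Lemma 2.4]{KL}: if a hereditary language has at most $m$ words of length $m$ for some $m$, then the number of its words of each length is bounded. Its growth function is then finely equivalent to $1$ or to $n+1$.

The next result treats all other languages. Its weights come from conditional Shannon entropies, a device familiar from Shearer's inequality and the box theorem (see \cite{BB}). Logarithms are natural unless a base is shown.

\begin{proposition}\label{prop:nec}
If a hereditary language $L$ has at least $m+1$ words of each length $m$, then its growth function $A$ satisfies the chain condition.
\end{proposition}

\begin{proof}
Fix $0<\eps<1$. Finitely many $n$ can be handled by enlarging $C$, so assume that $M=\lfloor\eps n/20\rfloor\ge1$. The ratio $n/M$ is bounded in terms of $\eps$, and $M^2\le A(\eps n)$. If $A(n)\le2A(6M)$, the single weight $u_1=A(n)/n$ suffices. Otherwise, at least $A(n)/2$ words of $L$ of length at most $n$ can be written as
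$$w=w_0w_1\cdots w_{s+1},\qquad |w_0|=4M,\quad|w_1|=\dots=|w_s|=2M,\quad 2M\le|w_{s+1}|<4M.$$
For $1\le i\le s$, let $z_i$ consist of the last $2M$ letters of $w_{i-1}$ followed by $w_i$. Call $i$ \emph{inactive} if $z_i$ has a period at most $M$, and \emph{active} otherwise. As $s$ is bounded in terms of $\eps$, there is a set $W$ of at least $cA(n)$ of these words, with $c=c(\eps)>0$, that share the same $s$ and the same active indices.

Choose $w\in W$ uniformly at random, let $H$ denote entropy, and put
$$v_i=e^{H(w_i\mid w_0,\dots,w_{i-1})}\quad(0\le i\le s),\qquad v_{s+1}=M^{-1}e^{H(w_{s+1}\mid w_0,\dots,w_s)}.$$
Then $Mv_0\cdots v_{s+1}=\#W$, and $v_i\ge1$ for $i\le s$. Two sequences with periods $p$ and $p'$ that agree in $p+p'$ consecutive places are equal \cite{FW}. Hence for inactive $i$ the word $w_{i-1}$ determines $w_i$, and $v_i=1$.

For $0\le i\le j\le s+1$ put $A_{ij}=A(2M(j-i)+\eps n)$. We claim that
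\begin{equation}\label{eq:ent}
Mv_i\cdots v_j\le A_{ij},\qquad\text{and}\qquad M^2v_{i+1}\cdots v_j\le A_{ij}\ \text{ if $i$ is active.}
\end{equation}
Let $\xi,\xi'$ be uniform on $\{1,\dots,M\}$ and independent of each other and of $w$. Let $Y$ be the subword $w_i\cdots w_j$ of $w$, extended to the left by $2M+\xi$ letters if $i\ge1$ and to the right by $\xi'$ letters if $j\le s$. Then $Y\in L$ and $|Y|\le2M(j-i)+10M$, so $H(Y)\le\log A_{ij}$.

Given $\xi$ and $w_0,\dots,w_{i-1}$, the word $Y$ determines $w_i,\dots,w_j$, and also $\xi'$ if $j\le s$. Conditioning does not increase entropy, so the first inequality follows. Now let $i$ be active and condition on $w_0,\dots,w_i$ instead. The word $z_i$ is then known, and it occurs in $Y$ after exactly $\xi$ letters. Two occurrences of $z_i$ less than $M$ apart would give it a period less than $M$. Thus $Y$ determines $\xi$, and hence $w_{i+1},\dots,w_j$, and also $\xi'$ if $j\le s$. This proves the second inequality.

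It remains to adjust the weights at the two ends. Put
$$P_j=v_0\cdots v_j,\qquad Q_j=\max(M,\min(P_j,P_{s+1})),\qquad Q_{-1}=1,\qquad u_j=Q_j/Q_{j-1}.$$
The sequence $Q_j$ is weakly increasing, and $Q_j/Q_i\le\max(1,P_j/P_i)$ for $0\le i\le j$. Discard the inactive indices, for which $u_i=1$, and place each remaining $u_i$ at $t_i=2Mi$. The product of the weights is $Q_{s+1}\ge\#W/M$, which gives \eqref{C1}.

For \eqref{C2} it suffices to show that $M\max(M,u_i)Q_j/Q_i\le A_{ij}$. If $i=0$, then $u_0\ge M$ and the left side is $MQ_j\le\max(M^2,MP_j)$. If $i\ge1$, the left side is $\max(M^2Q_j/Q_i,\,MQ_j/Q_{i-1})$, and either $i$ is active or $i=j=s+1$. In each case the bound follows from \eqref{eq:ent} and $M^2\le A_{ij}$.
\end{proof}

\begin{lemma}\label{lem:inv}
If $F\approx G$ and $G$ satisfies the chain condition, then so does $F$.
\end{lemma}

\begin{proof}
For $0<\eps<1$, take a chain for $G$ at $\lfloor(1+\eps)n\rfloor$ with parameter $\eps$, and divide its points by $1+\eps$. We have $(1+\eps)\big((1+\eps)t+2\eps n\big)\le t+7\eps n$ for $0\le t\le n$. So the result is a chain for $F$ at $n$ with parameter $7\eps$ and a constant independent of $n$.
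\end{proof}

We now draw a consequence that submultiplicativity does not give.

\begin{lemma}\label{lem:half}
Let $A$ be a growth function and let $N$ run through a sequence of real numbers tending to infinity. Suppose that, uniformly in $m$, we have $A(m)\le N^{2+o(1)}$ for $m<N$ and $A(m)\le N^{2+m/(2N)+o(1)}$ for $m<2N$. Then $A(sN)\le N^{2+s/2+o(1)}$ for every fixed $s>0$.
\end{lemma}

\begin{proof}
The claim is trivial if $A(n)=O(n)$, so we may assume the chain condition. Fix $0<\theta<1/2$ and take a chain at $n=\lceil sN\rceil$, with $\eps$ fixed so that $\eps n\le\theta N$. Divide it into consecutive groups, where the group starting at $i$ consists of all $j\ge i$ with $t_j-t_i<(1-\theta)N$. The number of groups is bounded. By \eqref{C2}, the first weight of a group is at most $N^{1+o(1)}$, and the product of its other weights is $N^{o(1)}$.

Let $i<j$ start consecutive groups, and put $\Delta=(t_j-t_i)/N\ge1-\theta$. Then $u_j\le N^{(\Delta+\theta)/2+o(1)}$. This follows from \eqref{C2} if $\Delta+\theta<2$, and from $u_j\le N^{1+o(1)}$ otherwise. Since $\Delta+\theta\le\Delta/(1-\theta)$, condition \eqref{C1} gives
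$$\log_NA(n)\le2+\frac{s}{2(1-\theta)}+o(1).$$
Now let $\theta\to0$.
\end{proof}

The function $F_2$ below is modelled on the complexity bounds $\max(n+1,\theta^n)$ studied by Mauduit and Moreira \cite{MM1,MM2}.

\begin{proposition}\label{prop:ex}
There are admissible functions $F_2$ and $F_3$, with $F_2$ and $F_2'$ submultiplicative, that have the following property. If $b\in\{2,3\}$ and a growth function $A$ satisfies $A(n)\le CF_b(\lambda n)$ and $F_b(n)\le CA(\mu n)$ for all large $n$, then $\lambda\mu\ge b$.
\end{proposition}

\begin{proof}
Take perfect squares $16\le N_1<N_2<\cdots$ for which the intervals $I_k=[N_k,2^kN_k)$ are disjoint. Outside these intervals put $F_2'(m)=F_3'(m)=m+1$. For $m\in I_k$, writing $N=N_k$, put
$$F_2'(m)=\lceil(N+1)^{m/N}\rceil,\qquad F_3'(m)=N^{3\cdot2^{j-1}}\quad\text{if }2^jN\le m<2^{j+1}N.$$
We let the $N_k$ increase so fast that $F_b(N_k-1)\le N_k^2$.

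Both functions satisfy (i), in the case of $F_2$ by Bernoulli's inequality. So (ii) and submultiplicativity of $F_2'$ need only be checked at $m\in I_k$. For $F_3$, condition (ii) is clear if $j\ge1$, and follows from $N^{3/2}\le(N/2)^2$ if $j=0$. For $F_2$, Bernoulli's inequality gives $F_2'(a)\ge(N+1)^{a/N}$ for all $a\le m$. Hence $F_2'(m)\le F_2'(a)F_2'(a')$ whenever $a,a'\le m\le a+a'$. This gives (ii) and the submultiplicativity of $F_2'$, which implies that of $F_2$.

For $N=N_k\le m<2N$ we have $F_2(m)\le N^{1+m/N+o(1)}$ and $F_3(m)\le2N^{5/2}$. Both are at most $N^{2+m/(2N)+o(1)}$. Thus Lemma \ref{lem:half} applies to $A$ along the sequence $N_k/\lambda$. For every fixed power of two $s$ we obtain, as $k\to\infty$,
$$N^{bs/2}\le F_b(sN)\le CA(\mu sN)\le N^{2+\lambda\mu s/2+o(1)}.$$
Letting $s\to\infty$ gives $\lambda\mu\ge b$.
\end{proof}

\section{The weight $\kappa(v)$ and preliminary estimates}

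As in \cite{BZ}, our languages of subexponential growth consist of words in two letters $x,y$ in which $y$ is rare. The \emph{gaps} of a word are the differences between the positions of consecutive occurrences of $y$.

Let $\odd(g)$ be the largest odd divisor of $g$. The integers in $[2^k,2^{k+1})$ have distinct odd parts, so the sum of $1/\odd(g)$ over this interval is $O(k+1)$. We can therefore fix an absolute constant $c_0$ such that
$$c(g):=c_0\odd(g)\log^3(2g)\qquad\text{satisfies}\qquad\sum_{g\ge1}\frac1{c(g)}\le\frac12.$$
For a word $v$ with gaps $g_1,\dots,g_k$, where $k\ge1$, define
$$\kappa(v)=|v|\,c(g_1)\cdots c(g_k).$$
Note that $\kappa(v)\ge2|v|$. Whenever we write $\kappa(v)$, it is understood that $v$ has at least two $y$'s. The first lemma is a form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
For all $m$ and all real $E\ge0$, at most $E$ words $v$ of length $m$ have $\kappa(v)\le E$.
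\end{lemma}

\begin{proof}
Such a word is determined by its gaps and the position of its first $y$. Hence $\sum_{|v|=m}1/\kappa(v)\le\sum_{k\ge1}2^{-k}=1$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $0<\eps<1$ and let $d$ be large in terms of $\eps$. If $v$ has length $m$ and all its gaps are at least $d$, then $\log(m^2\kappa(v))\le5m(\log d)/d$. If $m\ge12d/\eps$, the factor $5$ can be replaced by $1+\eps$.
\end{lemma}

\begin{proof}
The function $(\log t)/t$ decreases for $t\ge3$. Each gap $g$ therefore satisfies
$$\log c(g)\le(1+\eps/2)\log g\le(1+\eps/2)\,g(\log d)/d,$$
and the gaps add up to less than $m$. The remaining term $3\log m$ is at most $3m(\log d)/d$, since $m\ge d$. If $m\ge12d/\eps$ and $d\ge12/\eps$, it is at most $(\eps/2)m(\log d)/d$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $0<\theta<1$, let the real number $p$ be large in terms of $\theta$, and let $1\le u\le p^{1-\theta}$. Then $[p,(1+\theta)p]$ contains at least $u$ integers $g$ with $c(g)\le up^{\theta/2}$.
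\end{lemma}

\begin{proof}
Let $2^e$ be the largest power of two not exceeding $\theta p/(2u)$. Then $e\ge0$, and the interval contains at least $2u-1\ge u$ multiples of $2^e$. Each has odd part at most $2p/2^e\le8u/\theta$.
\end{proof}

\section{The main construction and proof of Theorem \ref{thm:main}}

Until the end of the proof of Proposition \ref{prop:con}, let $F$ be weakly increasing and submultiplicative, let it satisfy the chain condition, and suppose that $\varphi:=\log F$ satisfies $\varphi(n)=o(n)$. Taking $\eps=1$ and $i=j$ in \eqref{C2} gives $F(n)\ge n^2/C$. After multiplying $F$ by a large constant, we may assume that $F(m)\ge(m+1)^2$ for all $m\in\mathbb N$.

For real $\ell\ge1$ put
$$h(\ell)=\min\{\varphi(p)/p:\ p\in\mathbb N,\ 1\le p\le\ell\}.$$
This function decreases weakly to $0$. For integers $0\le m\le\ell$ and real $t\ge0$ we have
\begin{equation}\label{eq:h}
\varphi(m)\ge m\,h(\ell),\qquad\varphi(t)\le(t+\ell)\,h(\ell),\qquad\ell\,h(\ell)\ge2\log\ell.
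\end{equation}
The second inequality comes from $\varphi(t)\le(\lfloor t/p\rfloor+1)\varphi(p)$, and the third from $F(p)\ge(p+1)^2$.

Let $B_0$ consist of the words with at most one $y$ and the words $v$ with $\kappa(v)\le F(|v|)/|v|^2$. By Lemma \ref{lem:kraft}, $B_0$ has at most $3F(m)$ words of length at most $m$. Given $\eps>0$, call a set of words \emph{thin} if it has at most $\eps F(m)$ words of length at most $m$, for every $m$.

\begin{proposition}\label{prop:con}
For every sufficiently small $\eps>0$ there are a constant $C_\eps$ and a hereditary language $L_\eps$, contained in the union of $B_0$ and three thin sets, whose growth function $A_\eps$ satisfies $F(n)\le C_\eps A_\eps\big((1+O(\sqrt\eps))n\big)$ for all $n$.
\end{proposition}

\begin{convention}
In this section the constants implied by $O(\cdot)$ are absolute, and $\eps$ is smaller than a suitable absolute constant. We put
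$$\eta=\eps^4,\qquad J=\lceil5/\eta\rceil,\qquad K=360\,\eta^{-2J}/\eps,\qquad\delta=(\eps^3/K)^2.$$
``Large'' means large in terms of $\eps$ and $F$.
\end{convention}

We work at a sparse set of scales $\cN=\{n_1<n_2<\cdots\}$. Here $n_1=1$, and $n_{k+1}$ is the least integer $n\ge(1+\eps)n_k$ with $F(n)\ge2F(n_k)$.

\begin{lemma}\label{lem:scales}
For every real $\nu\ge1$ there is $n\in\cN$ with $n\le(1+\eps)\nu+1$ and $F(\nu)\le2F(n)$. Moreover, there is $C_1=C_1(\eps)$ such that, for all $m$,
$$\sum_{n\in\cN,\ \delta n\le m}F(\min(m,8n))\le C_1F(m).$$
\end{lemma}

\begin{proof}
Let $n_k\le\nu<n_{k+1}$. If $F(\nu)\le2F(n_k)$, take $n=n_k$. Otherwise $n_{k+1}\le\lceil(1+\eps)\nu\rceil$, and we take $n=n_{k+1}$.

For the sum, fix an integer $a$ with $(1+\eps)^a\ge8$. The terms with $n_{k+a}\le m$ contribute at most $\sum F(n_{k+a})\le2F(m)$. There are at most $a$ other terms with $n_k\le m$, and the number of terms with $m<n_k\le m/\delta$ is bounded in terms of $\eps$.
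\end{proof}

At each scale we will turn a chain into words by recording the choices at its points in a code. By a \emph{code} we mean a set $V$ of at least two words of a common length $q$ that contains $yx^{q-1}$. Its \emph{rate} is $R(V)=(\log\#V)/q$. We write $V(\ell)$ for the set of subwords of length at most $\ell$ of products of elements of $V\cup\{x\}$.

\begin{lemma}\label{lem:assemble}
Let $n$ be large, let $\delta n\le\ell\le\eps n$, and let $V$ be a code such that either
\begin{enumerate}[\rm(a)]
\item $R(V)\ge h(n)/(10\eps)$ and $\log\#V\le2\log n$; or
\item $R(V)\ge(1-\sqrt\eps)h(\ell)$, $\ \log\#V\le\eps^2\ell h(\ell)$, and $h(\eps^2\ell)\le(1+\eps)h(\ell)$.
\end{enumerate}
Then there is a set $W_n$ of words beginning with $y$ that has the following properties.
\begin{enumerate}[\rm(1)]
\item Its words have a common length in $[n,2n]$, which is $(1+O(\eps))n$ in case {\rm(a)} and $(1+O(\sqrt\eps))n$ in case {\rm(b)}.
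\item $\#W_n\ge cF(n)/n^2$, where $c>0$ depends only on $\eps$ and $F$.
\item Let $\overline W_n$ be the set of subwords of the words $x^{3n}wx^{3n}$ with $w\in W_n$. Its elements of length at most $\ell$ lie in $V(\ell)$. For every $m$, at most $(\eps/C_1)F(\min(m,8n))$ of its elements have length in $(\ell,m]$ and at least two $y$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\eps\ell/6$ and $r_0=6/(\eps\delta)+1$. Take a chain at $n$ with parameter $\eps^2\delta/6$ and constant $C$. Let $D\ge r_0/\eps$ be a constant, to be fixed below in terms of $\eps$ and $C$, and assume that $n\ge\max(C,D)$. By \eqref{C2}, the product of all the weights is at most $F(2n)\le F(n)^2$.

We simplify the chain in three steps, keeping the notation $u_1,\dots,u_r$. First, replace the weights whose points lie in the same interval $[kN,(k+1)N)$ by their product. The new weights are attached to integers $0\le k_1<\dots<k_r\le n/N$, so $r\le r_0$. Since $\max(n,uu')\le\max(n,u)u'$ for $u'\ge1$, we have
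\begin{equation}\label{eq:cells}
n\max(n,u_i)u_{i+1}\cdots u_j\le CF\big((k_j-k_i+1+\eps)N\big)\qquad(i\le j).
\end{equation}
Second, as long as some $u_iu_{i+1}\le n$, replace these two weights by their product, attached to $k_{i+1}$. This preserves \eqref{eq:cells}, and at the end $n^{\lfloor r/2\rfloor}\le F(n)^2$. Third, delete all weights that are at most $D$. Then \eqref{eq:cells} still holds, and
\begin{equation}\label{eq:total}
F(n)\le CD^{r_0}n\,u_1\cdots u_r,\qquad\sum_i\log u_i\le2\varphi(n),\qquad r\log n\le5\varphi(n).
\end{equation}
Here $r\ge1$, because $F(n)\ge n^2$ and $n$ is large.

We split each weight into a choice of position and a choice of content. Put $a_i=\lceil\min(u_i,n)/D\rceil$ and $b_i=\lceil u_i/(Dn)\rceil$. Then
\begin{equation}\label{eq:ab}
\frac{u_i}{D^2}\le a_ib_i\le\frac{2u_i}D,\qquad nb_i\le\max(n,u_i),\qquad nb_i\le\frac{2u_i}D\ \text{ if }b_i>1.
\end{equation}
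Let $Z_i$ be a set of $b_i$ words, each consisting of $yx^{q-1}$ followed by $\lceil\log b_i/\log\#V\rceil$ elements of $V$. Their common length is at most
$$\lambda_i=(2\log\#V+\log u_i)/R(V).$$
In case (a), \eqref{eq:total} and $\varphi(n)\le2nh(n)$ give $\sum\lambda_i=O(\eps n)$. In case (b), \eqref{eq:cells} and \eqref{eq:h} give
$$\log u_i\le\varphi((1+\eps)N)\le(1+7\eps)N\,h(\eps^2\ell).$$
Since also $\log\#V\le6\eps Nh(\ell)$, we get $\lambda_i\le(1+O(\sqrt\eps))N$ for every $i$.

Put $N'=\lceil(1+\eps)N\rceil$. If the words of $Z_i$ are shorter than $N'$, append $x$'s to bring them to this length. Consider all words
$$z_1x^{e_2}z_2\cdots x^{e_r}z_r,\qquad z_i\in Z_i,\qquad0\le e_i-(k_i-k_{i-1}-1)N'<a_i.$$
Their lengths are at most $(n/N+1)N'+\sum_i\max(0,\lambda_i-N')+2r_0n/D$. Appending $x$'s, we obtain a set $W_n$ that satisfies (1). The words of $Z_i$ begin with $y$ and have a fixed length, so the $z_i$ and $e_i$ can be read off from left to right. Thus $\#W_n=b_1\prod_{i\ge2}a_ib_i\ge u_1\cdots u_r/(D^{2r}n)$, and \eqref{eq:total} gives (2).

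The first part of (3) is clear. Now let $v\in\overline W_n$ have at least two $y$'s and $\ell<|v|\le m$. Fix an occurrence of $v$, and let $z_i$ and $z_j$ be the first and last of $z_1,\dots,z_r$ that it meets. Then $|v|\ge(k_j-k_i-1)N'$. As $3N=\eps\ell/2$, it follows that
$$(k_j-k_i+1+\eps)N\le\frac{|v|}{1+\eps}+3N\le|v|\le\min(m,8n).$$
The word $v$ is determined by $z_i,e_{i+1},\dots,z_j$, by its length, and by its position relative to $z_i$. For given $i$ and $j$ this leaves $O\big(n^2b_i\prod_{i<l\le j}a_lb_l\big)$ possibilities. Since $v$ has two $y$'s, either $j>i$ or $b_i>1$. By \eqref{eq:ab} and \eqref{eq:cells}, the number of possibilities is therefore $O(C/D)\,F(\min(m,8n))$. There are at most $r_0^2$ pairs $(i,j)$, so (3) holds once $D$ is large enough.
\end{proof}

We next need codes. The simplest ones have a single $y$ in each word.

\begin{lemma}\label{lem:simple}
Let $\ell$ be large, let $h(\ell)/5\le\rho\le h(\ell)$, and let $d\ge3$ be the least integer with $(1+\eps)(\log d)/d\le\rho$. Then $\rho d\le2\log d\le4\log\ell$. If $h(\min(\ell,12d/\eps))\ge5\rho$, there is a code $V$ with $V(\ell)\subseteq B_0$, $R(V)\ge(1-3\eps)\rho$, and $\log\#V\le2\log\ell$.
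\end{lemma}

\begin{proof}
As $\ell\to\infty$ we have $\rho\to0$, so $d\to\infty$ and $\rho=(1+\eps+o(1))(\log d)/d$. By \eqref{eq:h} we have $\rho\ge1/\ell$, so $d\le\ell^2$. This proves the first claim.

Put $e=\lceil\eps d\rceil$ and let $V$ consist of the $e$ words of length $d+e$ that have a single $y$, placed among the first $e$ letters. This code has the required size and rate. If $v\in V(\ell)$ has length $m$ and at least two $y$'s, then its gaps are at least $d$. By Lemma \ref{lem:sparse}, $\log(m^2\kappa(v))$ is at most $5\rho m$, and it is at most $\rho m$ if $m\ge12d/\eps$. In both ranges \eqref{eq:h} gives $m^2\kappa(v)\le F(m)$, so $v\in B_0$.
\end{proof}

Call $n$ \emph{steep} if $h(\delta n)\ge h(n)/\eps$. For large $n$, \eqref{eq:h} gives $h(\delta n)\ge(\log n)/(\delta n)$. Since $\delta\le\eps/K$, we see that
\begin{equation}\label{eq:steep}
\text{every large $n$ with $\varphi(n)\le K\log n$ is steep.}
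\end{equation}
For each large steep $n\in\cN$, apply Lemma \ref{lem:simple} with $\ell=\delta n$ and $\rho=h(\ell)/5$. The resulting code satisfies condition (a) of Lemma \ref{lem:assemble}, and we fix a corresponding set $W_n$. Let $B_1$ be the union of the sets $\overline W_n\setminus B_0$ over these $n$. By property (3) and Lemma \ref{lem:scales}, $B_1$ is thin. In particular, $B_0\cup B_1$ has at most $4F(m)$ words of length $m$.

At the other scales we cannot afford to lose a factor of $5$ in the rate. When the simple codes are not good enough, we use as a code one of the sets $W_n$ just constructed, taken at a smaller scale.

\begin{lemma}\label{lem:efficient}
There is a thin set $B_2$ with the following property. For every large $\ell$ with $\ell h(\ell)\ge K\log\ell$ there is a code $V$ such that
$$V(\ell)\subseteq B_0\cup B_1\cup B_2,\qquad R(V)\ge(1-\sqrt\eps)h(\ell),\qquad\log\#V\le K\log\ell.$$
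\end{lemma}

\begin{proof}
Put $\rho=h(\ell)$ and define $d$ as in Lemma \ref{lem:simple}. Then $d$ is large. If $h(12d/\eps)\ge5\rho$, that lemma provides the code. So assume that $h(12d/\eps)<5\rho$.

\smallskip
\emph{Step 1: the smaller scale.} Put $\mu_j=12d\eta^{-2j}/\eps$. Then $\mu_J=Kd/30\le K(\log\ell)/\rho\le\ell$, so $\rho\le h(\mu_J)\le h(\mu_0)<5\rho$. As $(1+\eta)^J>5$, there is $j<J$ with $h(\mu_j)\le(1+\eta)h(\mu_{j+1})$. Put $\nu=\mu_j/\eta$ and $\sigma=h(\mu_{j+1})\in[\rho,5\rho]$. By \eqref{eq:h}, for $m\in\mathbb N$,
\begin{equation}\label{eq:linear}
\varphi(m)\ge\sigma m\quad(m\le\nu/\eta),\qquad\varphi(m)\le\sigma(m+6\eta\nu)\quad(m\le4\nu).
\end{equation}
Since $\nu\ge d/\eta$ and $d\ge1/\eta$, we also have
\begin{equation}\label{eq:log}
\log t\le2\eta\rho t\qquad(t\ge\nu).
\end{equation}
In particular, $\eta\sigma\nu$ is large.

Choose $n\in\cN$ with $n\le(1+\eps)\nu+1$ and $F(\nu)\le2F(n)$. By \eqref{eq:linear}, $\varphi(n)\ge(1-\eta)\sigma\nu$, and hence $n\ge(1-7\eta)\nu\ge d$. Furthermore,
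$$\varphi(n)\le3\sigma\nu\le K\rho d/2\le K\log n.$$
So $n$ is large and steep by \eqref{eq:steep}, and $W_n$ has already been defined. Its words have a common length $q_0=(1+O(\eps))\nu$, with $q_0\le2n$.

\smallskip
\emph{Step 2: the code.} Put $q=\lceil(1+\eps)\sigma q_0/\rho\rceil$, so that $\nu/2\le q\le6\nu$, and let
$$V=\{wx^{q-q_0}:w\in W_n\}\cup\{yx^{q-1}\}.$$
Call the first $q_0$ letters of an element of $V$ its \emph{head}. All subwords of heads lie in $B_0\cup B_1$, so $F(n)/n^3\le\#V\le4F(q_0)$. By \eqref{eq:linear} and \eqref{eq:log}, $\log\#V$ lies between $(1-O(\eta))\sigma\nu$ and $(1+O(\eta))\sigma q_0$. Therefore
\begin{equation}\label{eq:rate}
(1-O(\eps))\rho\le R(V)\le(1-\eps/2)\rho.
\end{equation}
This gives the required rate, and also $\log\#V\le6\rho\nu\le K\rho d/5\le K\log\ell$.

\smallskip
\emph{Step 3: the new words.} Call an element of $V(\ell)\setminus(B_0\cup B_1)$ \emph{new}. We claim that there are at most $F(m)/m^6$ new words of length $m$, and none unless $m\ge\eps\nu/4$.

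Suppose that an occurrence of a new word of length $m\le\ell$ meets $s$ heads, in pieces of lengths $m_1,\dots,m_s$. Since $\overline W_n\subseteq B_0\cup B_1$, either $s\ge2$, or $s=1$ and $m>3n$. Consecutive heads are separated by at least $q-q_0\ge\eps\nu/2$ letters, and each piece has length at most $2n$. So in both cases
\begin{equation}\label{eq:pieces}
m_1+\dots+m_s\le m-s\eps\nu/4.
\end{equation}
In particular, $m\ge\eps\nu/4$. The heads in question begin at mutual distances at least $q$, within an interval of length $m+q$. Hence $s\le m/q+2$, and by \eqref{eq:log} the number of ways to place them is at most
$$(q+1)^{m/q+2}=\exp O\big(\eta\rho(m+\nu)\big).$$

If $m\ge\nu/\eps^2$, we count $\#V$ choices for each head. By \eqref{eq:rate}, \eqref{eq:log}, and $\varphi(m)\ge\rho m$, the logarithm of the number of new words is at most
$$(1-\eps/2)\rho(m+12\nu)+O(\eta\rho m)\le(1-\eps/3)\rho m\le\varphi(m)-6\log m.$$
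If $m<\nu/\eps^2$, we count at most $4F(m_i)\le\exp(\sigma(m_i+7\eta\nu))$ choices for the $i$th piece. By \eqref{eq:pieces}, the logarithm of the number of new words is at most
$$\sigma m-(\eps/4-7\eta)\sigma\nu+O(\eps^2\rho\nu)\le\sigma m-\eps\sigma\nu/5\le\varphi(m)-6\log m.$$
The last step uses \eqref{eq:linear} and $\log m\le2\log\nu\le4\eta\rho\nu$. This proves the claim.

Finally, let $B_2$ be the set of all new words, as $\ell$ varies. A code $V$ is determined by the pair $(n,q)$. If it has a new word of length $m$, then $n,q\le6\nu\le24m/\eps$, and $m\ge24/\eps$ because $\nu$ is large. So at most $m^4$ codes contribute words of length $m$. Thus $B_2$ has at most $F(m)/m^2$ words of length $m$, and none of length less than $24/\eps$. It is therefore thin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:con}]
Let $n\in\cN$ be large and not steep. The numbers $\eps^{2j+1}n$ with $0\le j\le J$ lie in $[\sqrt\delta\,n,\eps n]$, and $(1+\eps)^J>1/\eps$. Since $h(\delta n)<h(n)/\eps$, one of them, say $\ell$, satisfies $h(\eps^2\ell)\le(1+\eps)h(\ell)$. Moreover,
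$$\ell h(\ell)\ge\sqrt\delta\,n\cdot\eps h(\delta n)\ge\eps\delta^{-1/2}\log n=\eps^{-2}K\log n.$$
Hence Lemma \ref{lem:efficient} provides a code that satisfies condition (b) of Lemma \ref{lem:assemble}, and we obtain a set $W_n$. Let $B_3$ be the union of the sets $\overline W_n\setminus(B_0\cup B_1\cup B_2)$ over these $n$. It is thin, by property (3) and Lemma \ref{lem:scales}.

Now $W_n$ is defined for all large $n\in\cN$. The union $L_\eps$ of the sets $\overline W_n$ is a hereditary language contained in $B_0\cup B_1\cup B_2\cup B_3$. Given a large $\nu$, choose $n\in\cN$ as in Lemma \ref{lem:scales}. Then $n$ is large too, since $F(n)\ge F(\nu)/2$. The words $x^awx^b$ with $w\in W_n$ and $0\le a,b\le\eps n$ are distinct elements of $L_\eps$ of length at most $(1+O(\sqrt\eps))\nu$. There are at least $c\eps^2F(n)\ge c\eps^2F(\nu)/2$ of them. Small values of $\nu$ are absorbed by the constant $C_\eps$.
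\end{proof}

For exponential growth we use a known result \cite[Theorem 8.1]{MM1}: for every $\beta>1$ there are a constant $C$ and an infinite word that has between $\beta^n$ and $C\beta^n$ subwords of each length $n$. These subwords form a hereditary language whose growth function is within a constant factor of $\beta^n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Bergman's theorem, Proposition \ref{prop:nec}, and Lemma \ref{lem:inv}. Conversely, $1$ and $n+1$ are growth functions, so let $F$ satisfy the chain condition. By Fekete's lemma, $\beta=\lim F(n)^{1/n}$ exists and $F(n)\ge\beta^n$. If $\beta>1$, then $F\approx\beta^n$, and the result just quoted applies.

If $\beta=1$, normalize $F$ as above and let $L$ be the union of the languages $L_\eps$ over all sufficiently small $\eps$ of the form $2^{-k}$. The set $B_0$ does not depend on $\eps$, so the growth function $A$ of $L$ satisfies
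$$A(m)\le3F(m)+3\sum_{k\ge1}2^{-k}F(m)=6F(m).$$
Since $A\ge A_\eps$ for all these $\eps$, Proposition \ref{prop:con} shows that $A\approx F$. The monomial algebra and the monomial semigroup of $L$ have finely equivalent growth functions as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (a), the hypothesis excludes $F\approx1$ and $F\approx n+1$. It also allows any constant factor in front of $F$ to be absorbed, for large $n$, by rescaling the argument by $1+\eps$. Thus $A\approx F$ if and only if $F((1-\eps)n)\le A(n)\le F((1+\eps)n)$ for every $0<\eps<1$ and all large $n$. Now apply Theorem \ref{thm:main}.

For (b) and (c), put $N=\lceil\eps n\rceil$, $r=\lceil n/N\rceil$, and $t_i=(i-1)N$. Take $u_1=nF(N)/F(0)$ and $u_i=F(iN)/F((i-1)N)$ for $i\ge2$. Then $n^2F(n)\le F(0)\,n\,u_1\cdots u_r$, which gives \eqref{C1} for both $F(n)$ and $(n+1)^2F(n)$. By submultiplicativity, the left side of \eqref{C2} is at most
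$$n^2F(m)\le\eps^{-2}m^2F(m),\qquad\text{where }m=t_j-t_i+N.$$
So the submultiplicative function $(n+1)^2F(n)$ satisfies the chain condition, which proves (c). In case (b) we have $m^2F(m)\le F((1+\eps)^2m)\le F(t_j-t_i+O(\eps n))$ for large $n$. Hence $F$ satisfies the chain condition, and (a) applies.
\end{proof}

\section{A greedy construction and proof of Theorem \ref{thm:three}}

In this section $F$ is admissible and $f=F'$. No constant factor may now be lost. Like Bell and Zelmanov, we add words greedily while keeping the growth below $F$. The following lemma separates this step from the choice of the words.

\begin{lemma}\label{lem:greedy}
Let $B$ be a set of words in $x,y$ that contains the empty word and has at most $f(m)$ words of each length $m$. Let $0\le\ell_0<\ell_1<\cdots$ be integers. Suppose that for each $n$ there is a set $U_n$ of $f(n)$ words of length $\ell_n$, all of whose subwords of length less than $n$ lie in $B$. Then there is a hereditary language whose growth function satisfies $A(n)\le F(n)\le A(\ell_n)$ for all $n$.
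\end{lemma}

\begin{proof}
Replacing $B$ by its largest hereditary subset preserves the hypotheses, so assume that $B$ is hereditary, with growth function $G$. Then $F-G$ is nonnegative and weakly increasing. Start with $B$. At step $n=0,1,\dots$, add missing subwords of elements of $U_n$ one at a time, shortest first. Stop when the total number of words added in steps $0,\dots,n$ equals the quota $F(n)-G(n)$, or when no subword is missing. This produces a hereditary language $L$.

The words added at step $n$ have lengths in $[n,\ell_n]$. Hence $A(n)\le G(n)+(F(n)-G(n))=F(n)$. For the other inequality, let $p\le n$ be the last step at which the quota was met. Since $\ell_p\ge p$, we have $A(\ell_p)\ge F(p)$. For $p<i\le n$ we have $U_i\subseteq L$, which gives $f(i)$ further words of length $\ell_i$. Thus $A(\ell_n)\ge F(n)$. If the quota was never met, then $U_0,\dots,U_n\subseteq L$ and the same conclusion holds.
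\end{proof}

Let $B$ consist of the words with at most one $y$ and the words $v$ with $\kappa(v)\le f(|v|)/2$. There are $m+1$ words of the first kind of length $m$. If there is one of the second kind, then $f(m)/2\ge2m\ge m+1$. By (i) and Lemma \ref{lem:kraft}, $B$ therefore has at most $f(m)$ words of length $m$.

Call a word $w$ \emph{$n$-good} if all subwords of $x^nwx^n$ of length less than $n$ lie in $B$. Appending $x$ preserves this property. Let $\ell_n^*$ be the least length in which there are at least $f(n)$ words that are $n$-good. It is finite, because every word whose gaps are all at least $n$ is $n$-good. We also note that iterating (ii), as in \cite[\S4]{BZ}, gives
\begin{equation}\label{eq:iter}
f(n)\le f(m)^{2^j}\qquad\text{whenever }1\le m\le n\le2^jm.
\end{equation}

\begin{lemma}\label{lem:three}
If $\log f(n)=o(n)$, then $\ell_n^*\le3n+o(n)$.
\end{lemma}

\begin{proof}
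Fix $0<\theta<1/4$ and let $n$ be large. If $f(n)<n^{3/2}$, use the $n(n+1)/2$ words of length $2n$ that have exactly two $y$'s, at distance at least $n$.

Otherwise, let $j$ be the largest integer such that $f(n)^{1/2^i}\ge(n/2^i)^{3/2}$ for all $0\le i\le j$. For any fixed $P\ge2$ and large $n$, this inequality fails when $P\le n/2^i<2P$, since its left side tends to $1$. So $j$ exists, and $p=n/2^j$ tends to infinity with $n$. Put
$$Q=f(n)^{1/2^j},\qquad u=Q^{1/3}p^{-\theta}.$$
The choice of $j$ gives $p^{3/2}\le Q\le p^3$, and hence $Q^{(1-2\theta)/3}\le u\le p^{1-\theta}$. By Lemma \ref{lem:gaps}, there is a set $\Gamma$ of at least $u$ integers $g\in[p,(1+\theta)p]$ with $c(g)\le Q^{1/3}/4$.

Let $k=\lfloor\log f(n)/\log u\rfloor\le3\cdot2^j/(1-2\theta)$. Consider the words with $k+1$ occurrences of $y$, the first of them among the first $\lceil\theta p\rceil\ge u$ letters, and with all gaps in $\Gamma$. In a common length of at most $(3+O(\theta))n$ there are at least $u^{k+1}\ge f(n)$ such words. It remains to check that they are $n$-good.

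Let $w$ be one of them, and let $v$ be a subword of $x^nwx^n$ of length $m<n$ with at least two $y$'s. Put $s=\lfloor m/p\rfloor\ge1$. Then $v$ has at most $s$ gaps, and $p\le Q^{2/3}$, so
$$\kappa(v)\le(s+1)p\,(Q^{1/3}/4)^s\le\tfrac12Q^{(s+2)/3}\le\tfrac12Q^{(s+1)/2}.$$
Choose $i$ with $2^i\le s<2^{i+1}$. Then $n/2^{j-i}=2^ip\le m<n$, so \eqref{eq:iter} gives $f(m)\ge Q^{2^i}\ge Q^{(s+1)/2}$. Thus $v\in B$. Since $\theta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $\rho=\inf_{m\ge1}(\log f(m))/m$. By \eqref{eq:iter}, $f(n)\le f(m)^{2n/m}$ for $n\ge m\ge1$, so $\limsup(\log f(n))/n\le2\rho$.

If $\rho>0$, then $e^{\rho n}\le F(n)\le e^{2\rho n+o(n)}$. By the result of \cite{MM1} quoted in \S4, there is a growth function $A$ within a constant factor of $e^{3\rho n/4}$. It satisfies $A(n)\le F(n)\le A(3n)$ for large $n$.

If $\rho=0$, put $\ell_n=\max_{0\le i\le n}(\ell_i^*+n-i)$. This sequence is strictly increasing, and $\ell_n^*\le\ell_n\le3n+o(n)$ by Lemma \ref{lem:three}. Lemma \ref{lem:greedy} now gives the required language.

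The optimality statement is the case $b=3$ of Proposition \ref{prop:ex}.
\end{proof}

\end{document}
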